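\documentclass[twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Exact angular spectra of Planckian metric noise on causal diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The angular power spectrum $C_\ell$ of light-travel-time distortions on a causal diamond of radius $R$ is derived for every stationary, homogeneous, isotropic metric noise whose covariance is proportional to the Planck length $l_P$ and contains no other scale. It is shown that $\ell^2C_\ell$ always tends to a finite limit and $\ell^3C_\ell$ to a positive (possibly infinite) limit, and both are evaluated. The geontropic law $\ell^{-2}$ and the scale-invariant law $\ell^{-3}$ of Hogan, Kwon and Selub are therefore the two extremes, and a necessary and sufficient condition is found for scale invariance. For null shocks, scale invariance leaves three possible spectra and their mixtures. They are rational functions of $\ell$, with no excess in odd multipoles. In a vacuum gravitational wave background, linear growth of the variance with $R$ is enough to fix every multipole.
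\end{abstract}
\maketitle

\section{Introduction}

It is not known whether quantum gravity leaves a measurable trace on macroscopic distances. Perturbative calculations in a Lorentz-invariant vacuum find no noise that accumulates along a light path~\cite{Carney,Freidel,Afshordi}. Holographic arguments suggest instead a random walk, with travel-time variance of order $R\,l_P$ over a distance $R$~\cite{AC,VZ,MH}. (We set $c=1$.) An interferometer compares paths in different directions, so its signal depends on how this variance is divided among angular scales.

Two answers have been proposed. The geontropic model of Verlinde and Zurek~\cite{VZ} has $C_\ell\propto\ell^{-2}$. Its realization as a metric, the pixellon, has been studied numerically for round trips~\cite{Li} and analytically for one-way paths~\cite{LZC}. Hogan, Kwon and Selub (HKS)~\cite{HKS} postulated that distortions at fixed transverse separation are independent of $R$, and estimated $C_\ell\sim R\,l_P/\ell^3$ at $\ell\gg1$. They conjectured that a superposition of null shocks describes all $\ell$, and illustrated this with an interpolated kernel that enhances the low odd multipoles (see also ref.~\cite{Kwon}). That work leaves open the coefficient of the tail, the form of the kernel, and which geometries, if any, obey the postulate.

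Some of the tools we need are familiar. Interferometer responses to broad classes of metric noise are given in refs.~\cite{KH,Sharmila}. The pulsar timing literature contains harmonic spectra at fixed frequency for general polarizations and speeds~\cite{Qin,Bernardo}, and the resonance of light with subluminal waves~\cite{Baskaran}.

In this paper we answer the three open questions for noise that can be described by a linearized metric. We obtain the spectrum of every such noise with Planckian scaling, prove that it lies between the two proposed laws, and find the scale-invariant null-shock spectra in closed form.

\section{Angular spectrum and structure function}

Write the metric as
\begin{equation}
ds^2=-dt^2+(\delta_{ij}+h_{ij})\,dx^idx^j ,
\end{equation}
so that bodies at fixed coordinates fall freely and $t$ is their proper time. Light leaves the origin at $t=-R$ and is reflected by a body at $R\vec n$. Half of its excess round-trip time is
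\begin{equation}\label{delay}
\delta\tau(\vec n)=\frac{n^in^j}{4}\!\int_0^R\!\! dr\,\big[h_{ij}(r-R,r\vec n)+h_{ij}(R-r,r\vec n)\big].
\end{equation}
This is the distortion of the diamond's boundary, as measured on the central world line~\cite{Li,Freidel}.

With $\delta\tau=\sum a_{\ell m}Y_{\ell m}$, the power spectrum is $C_\ell=\sum_m\langle|a_{\ell m}|^2\rangle/(2\ell+1)$. The mean square difference between two directions at angle $\Theta$ is
\begin{equation}\label{D}
D(\Theta)=\frac1{2\pi}\sum_\ell(2\ell+1)\,C_\ell\,[1-P_\ell(\cos\Theta)],
\end{equation}
which may be infinite. We abbreviate $L=\ell(\ell+1)$ and $y=\sqrt{1-\mu^2}$. We use the functions $P_\ell^m=y^m\,d^mP_\ell/d\mu^m$, and write $\bar P_\ell^m$ when they are normalized to unit square integral on $[-1,1]$.

\section{Planckian metric noise}

We call $h_{ij}$ a \emph{Planckian metric noise} if it has zero mean and its covariance is a nonzero tempered distribution that is invariant under space-time translations and rotations, and satisfies
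\begin{equation}\label{scaling}
\langle h_{ij}(\lambda x)h_{pq}(0)\rangle=\lambda^{-1}\langle h_{ij}(x)h_{pq}(0)\rangle
\end{equation}
for all $\lambda>0$. Dimensional analysis gives Eq.~(\ref{scaling}) whenever the covariance is linear in $l_P$ and has no other scale. No field equation or Gaussian statistics is assumed. For a quantum field, the covariance is the symmetrized two-point function. We omit modes with exactly zero spatial wave vector, which affect only $\ell=0$ and $2$.

By the Bochner--Schwartz theorem, the covariance is the Fourier transform of a positive matrix-valued measure. Equation~(\ref{scaling}) makes that measure uniform in wavenumber $k$ at each phase speed $v=|\omega|/k$. Isotropy makes it block diagonal in the helicity about $\hat k$. Diagonalizing the blocks gives
\begin{multline}\label{rep}
\langle h_{ij}(t,\vec x)h_{pq}(0)\rangle=l_P\,{\rm Re}\int d\nu\int\frac{d^2\hat k}{4\pi}\\
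\times\int_0^\infty\frac{dk}{\pi}\;e_{ij}e_{pq}^*\,e^{ik(\hat k\cdot\vec x-vt)} ,
\end{multline}
where $\nu$ is a positive measure on speeds $v\ge0$ and polarizations $e_{ij}$. In polar coordinates about $\hat k$, with $\mu=\hat k\cdot\vec n$, we have $e_{ij}n^in^j=f(\mu)e^{\pm im\phi}$ and
\begin{equation}\label{f}
f=\begin{cases}\alpha+\gamma\mu^2,& m=0,\\ \mu y,& m=1,\\ y^2,& m=2.\end{cases}
\end{equation}
We normalize $\max(|\alpha|,|\gamma|)=1$. The two signs of helicity give the same $C_\ell$. The covariance is tempered exactly when
\begin{equation}\label{temper}
\int d\nu/(1+v)<\infty .
\end{equation}
For real $e_{ij}e^*_{pq}$ the integral over $k$ gives $\delta(\hat k\cdot\vec x-vt)$. The noise can thus be pictured as a gas of plane shocks of speed $v$, and null shocks are the case $v=1$.

Inserting one Fourier mode into Eq.~(\ref{delay}) gives
\begin{equation}\label{mode}
\delta\tau=\frac R4 f(\mu)e^{\pm im\phi}\!\int ds\,e^{ikRs}\,[\chi_v+\chi_{-v}] .
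\end{equation}
Here $\chi_w(s,\mu)$ equals $1/|\mu-w|$ when $s$ lies between $w$ and $\mu$, and vanishes otherwise. The two terms come from the two legs of the trip. Define
\begin{equation}\label{G}
u=f\bar P_\ell^m,\qquad G_w(s)=\int_{-1}^1u(\mu)\,\chi_w(s,\mu)\,d\mu .
\end{equation}
Since $u$ has definite parity, $G_{-v}(s)=\pm G_v(-s)$. The Fourier transform of $G_v+G_{-v}$ therefore has even modulus, and Parseval's identity performs the integral over $k>0$:
\begin{equation}\label{exact}
\begin{gathered}
C_\ell=R\,l_P\int d\nu\;W_\ell,\\
W_\ell=\frac{\pi}{8(2\ell+1)}\,\|G_v+G_{-v}\|^2 .
\end{gathered}
\end{equation}
The norm is that of $L^2(ds)$. This expression holds at every $\ell$, and is finite by the Appendix.

\section{Small-angle limits}

Call a mode \emph{resonant} if $v\le1$ and $f(v)\ne0$. A ray with $\mu=v$ then stays on one wavefront and accumulates a delay. Our main result is the following.

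\emph{For every Planckian metric noise, both limits}
\begin{equation}\label{limits}
A=\lim_{\ell\to\infty}\frac{\ell^2C_\ell}{R\,l_P},\qquad B=\lim_{\ell\to\infty}\frac{\ell^3C_\ell}{R\,l_P}
\end{equation}
\emph{exist, with $0\le A<\infty$ and $0<B\le\infty$. They are $A=\int a\,d\nu$ and $B=\int b\,d\nu$, where}
\begin{align}
a&=\begin{cases}(\pi/2)\,|f(0)|^2,&v=0,\\ (\pi/4)\,|f(v)|^2,&0<v\le1,\\ 0,&v>1,\end{cases}\label{a}\\
b&=\frac14\int_{-1}^1\frac{\mu^2\,y\,|f(\mu)|^2}{(v^2-\mu^2)^2}\,d\mu .\label{b}
\end{align}

To prove this, we show in the Appendix that each mode obeys
\begin{align}
\ell^2W_\ell&\to a,& \ell^2W_\ell&\le K/(1+v),\label{one}\\
\ell^3W_\ell&\to b,& \ell^3W_\ell&\le K\,[\,b+1/(1+v)\,].\label{two}
\end{align}
The bounds hold for $\ell\ge4$, and $K$ denotes an absolute constant whose value may change between occurrences. By Eq.~(\ref{temper}), dominated convergence gives the first limit, and gives the second when $\int b\,d\nu<\infty$. Otherwise Fatou's lemma gives $B=\infty$. Finally $B>0$, because $b>0$ for every mode.

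No choice of dynamics or polarization can therefore produce a spectrum shallower than $\ell^{-2}$ or steeper than $\ell^{-3}$.

Every exponent between these occurs. Take $f=1$ and $d\nu=(v-1)^{\epsilon-1}dv$ on $1<v<2$, with $0<\epsilon<1/2$. Here $b$ is of order $(v-1)^{-1/2}$, so the two bounds give $C_\ell=O(\ell^{-2-2\epsilon})$. The Appendix shows that $\ell^2W_\ell$ is bounded below for $v-1\le\ell^{-2}$, which gives the matching lower bound.

\section{Scale invariance and the geontropic model}

Fix a transverse separation $x=R\Theta$ and let $R\to\infty$. In Eq.~(\ref{D}) we have $0\le1-P_\ell\le\min(2,L\Theta^2/4)$, and $P_\ell\to J_0(z)$ as $\ell\Theta\to z$. The sum becomes an integral, by dominated convergence if $B<\infty$ and by Fatou's lemma otherwise:
\begin{equation}\label{local}
\lim_{R\to\infty}D(x/R)=\frac{B\,l_Px}{\pi}\!\int_0^\infty\!\frac{1-J_0(z)}{z^2}\,dz=\frac B\pi\,l_Px .
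\end{equation}
We take the HKS postulate to mean that this limit is finite. It is thus equivalent to $B<\infty$. Equation~(\ref{local}) then fixes the coefficient of the $\ell^{-3}$ tail in terms of a local measurement.

The integral $b$ diverges exactly for resonant modes. By Eq.~(\ref{f}), the nonresonant modes are:
\begin{enumerate}
\item[(i)] all modes with $v>1$;
\item[(ii)] $m=0$, $v\le1$, with $f=v^2-\mu^2$ up to a phase;
\item[(iii)] $m=1$ or $2$, with $v=1$;
\item[(iv)] $m=1$, with $v=0$.
\end{enumerate}
Type (ii) is conformally flat. Indeed, its polarization $v^2\delta_{ij}-\hat k_i\hat k_j$ equals $v^2\eta_{\mu\nu}+p_\mu\xi_\nu+p_\nu\xi_\mu$ with $p_\mu=(-v,\hat k)$ and $\xi_\mu=-\frac12(v,\hat k)$. Type (iv) is a static relabeling of the reflecting bodies. For $v<1$ this list reproduces the known kernel of the light ray transform~\cite{Lassas}.

All nonresonant modes have $b\le K/(1+v)$, except scalars with $1<v<2$. For those, write $f=f(v)-\gamma(v^2-\mu^2)$. The second term alone has $b\le\pi/32$, and the first has $b$ of order $|f(v)|^2(v-1)^{-1/2}$. Since $\sqrt b$ is a norm on $f$, we obtain a complete criterion:

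\emph{A Planckian metric noise obeys the HKS postulate if and only if resonant modes have zero weight and}
\begin{equation}\label{criterion}
\int_{m=0,\;1<v<2}\frac{|f(v)|^2}{\sqrt{v-1}}\,d\nu<\infty .
\end{equation}
\emph{It has the geontropic tail, $A>0$, if and only if resonant modes have positive weight.}

The pixellon has $f=1$ and $v=1/\sqrt3$~\cite{Li}, so it is resonant. Its $\ell^{-2}$ tail is shared by every noise with Weyl curvature in subluminal modes. Moreover, since $B>0$, no noise in our class has $D=o(\Theta)$. The law $D\propto\Theta^2$, obtained in ref.~\cite{LZC} by zeta-function regularization, is thus not the structure function of any such noise.

The metric hypothesis matters for the pointwise law. L\'evy's Brownian motion on the sphere~\cite{Gangolli} has $D\propto R\Theta$, yet $C_\ell=0$ for all even $\ell\ge2$. Scale invariance alone therefore does not imply that $\ell^3C_\ell$ converges.

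\section{Spectrum of null shocks}

Suppose that the noise obeys the HKS postulate and consists of null shocks. More generally, we may allow any speeds $0<v\le1$. Only types (ii) and (iii) remain. Let $\kappa_m$ be their total weight in helicity $m$. \emph{Then for every $\ell\ge2$,}
\begin{equation}\label{three}
C_\ell=R\,l_P\big[\kappa_0W^{(0)}_\ell+\kappa_1W^{(1)}_\ell+\kappa_2W^{(2)}_\ell\big],
\end{equation}
\emph{where}
\begin{align}
W^{(0)}_\ell&=\pi\,\frac{L+3}{\Pi},\label{W0}\\
W^{(1)}_\ell&=\frac{3\pi}2\,\frac{2L^2-4L+15}{L\,\Pi},\label{W1}\\
W^{(2)}_\ell&=\pi\,\frac{L^3+25L^2+6L+90}{L(L-2)\,\Pi},\label{W2}
\end{align}
\emph{and $\Pi=(2\ell+1)(4L-3)(4L-15)$. Every choice of $\kappa_m\ge0$ is realized by null shocks.}

For type (ii), with $\theta$ the step function,
\[
f\chi_{\pm v}=-(\mu\pm v)\,[\theta(\mu-s)-\theta(\pm v-s)].
\]
The second term is linear in $\mu$ and does not contribute to $\ell\ge2$. The sum over signs of the first term is independent of $v$. It therefore suffices to take $v=1$.

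In that case $W^{(m)}_\ell=\frac{\pi}{16}\frac{(\ell-m)!}{(\ell+m)!}\|g_m\|^2$, where $g_m$ is supported on $[-1,1]$ and
\begin{equation}\label{g}
g_m(s)=\int_{-1}^s\frac{fP_\ell^m}{1-\mu}\,d\mu+\int_s^1\frac{fP_\ell^m}{1+\mu}\,d\mu .
\end{equation}
For $m=0,1,2$ the derivatives $g_m'$ are $2sP_\ell$, $2s^2P_\ell'$ and $2s(1-s^2)P_\ell''$. Integration by parts gives $g_m(-1)=2m(-1)^\ell$. Legendre's equation then yields
\begin{equation}
g_1=2s^2P_\ell-2g_0,\qquad g_2=4s^2P_\ell-(L+4)\,g_0,
\end{equation}
and the standard recurrences give
\begin{multline}
g_0=\frac2{2\ell+1}\Big[\frac{\ell+1}{2\ell+3}(P_{\ell+2}-P_\ell)\\
+\frac{\ell}{2\ell-1}(P_\ell-P_{\ell-2})\Big].
\end{multline}
By orthogonality,
\begin{equation}
\|g_0\|^2=\frac{16(L+3)}{\Pi},\quad \|s^2P_\ell\|^2=\frac{6(2L^2-8L+3)}{\Pi}.
\end{equation}
Since $g_0(\pm1)=0$, the cross term is $\int s^2P_\ell\,g_0\,ds=\frac12\int s\,g_0'g_0\,ds=-\frac14\|g_0\|^2$. Hence
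\begin{equation}
\begin{aligned}
\|g_1\|^2&=4\|s^2P_\ell\|^2+6\|g_0\|^2,\\
\|g_2\|^2&=16\|s^2P_\ell\|^2+(L+4)(L+6)\|g_0\|^2,
\end{aligned}
\end{equation}
which proves Eqs.~(\ref{W0})--(\ref{W2}).

The tail has $B=\pi(\kappa_0+3\kappa_1+\kappa_2)/32$, in agreement with Eq.~(\ref{b}). For null shocks, Eq.~(\ref{g}) also gives the remaining nonzero multipoles: $W_0^{(0)}=7\pi/30$, $W_1^{(0)}=\pi/126$ and $W_1^{(1)}=\pi/252$. Their variance follows directly from $\|\chi_1+\chi_{-1}\|^2=2/y^2$:
\begin{equation}\label{variance}
\langle\delta\tau^2\rangle=R\,l_P\,(2\kappa_0+\kappa_1+2\kappa_2)/24 .
\end{equation}
As a check, the series $\sum(2\ell+1)C_\ell/4\pi$ telescopes to the same value.

These spectra have no parity structure. Each $L(2\ell+1)W^{(m)}_\ell$ is a sum of products of positive decreasing factors, such as $L/(4L-3)$ and $(L-2)/(4L-15)$. Thus \emph{$\ell(\ell+1)(2\ell+1)C_\ell$ strictly decreases for $\ell\ge2$.} The three values of $W_3/W_2$ are $5/33$, $85/462$ and $61/759$, so
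\begin{equation}
\frac{61}{759}\le\frac{C_3}{C_2}\le\frac{85}{462},
\end{equation}
and both ends are attained. The excess at $\ell=3,5,7$ proposed in ref.~\cite{HKS} cannot arise from scale-invariant null shocks in a stationary metric.

\section{Universal spectrum in vacuum}

The linearized vacuum Einstein equations select $v=1$ and $m=2$. In this case we can drop both Eq.~(\ref{scaling}) and the HKS postulate.

\emph{Consider any stationary, homogeneous, isotropic background of transverse traceless gravitational waves. If $\langle\delta\tau^2\rangle/R$ tends to a finite limit $V$ as $R\to\infty$, then}
\begin{equation}\label{universal}
C_\ell/R\to12\,V\,W^{(2)}_\ell\qquad(\ell\ge2).
\end{equation}
The quadrupole then carries $23/28$ of the variance, whatever the background does at short wavelengths. Random-walk growth has been found, for example, in a thermal graviton state~\cite{Cintia}.

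To prove Eq.~(\ref{universal}), replace $\kappa_2l_P\,dk/\pi$ in Eq.~(\ref{rep}) by an arbitrary positive measure $dS(k)$. Equation~(\ref{mode}) gives $\langle\delta\tau^2\rangle=\frac1{16}\int dS\,F(kR)/k^2$, where
\begin{align}
F(z)&=\frac12\int_{-1}^1\! d\mu\,\big|(1+\mu)e^{iz}-(1-\mu)e^{-iz}-2\mu e^{iz\mu}\big|^2\nonumber\\
&=\tfrac43(1-\cos2z)\nonumber\\
&\quad+4\int_0^2(1-w)(2-w)(1-\cos zw)\,dw .
\end{align}
This function is bounded, is $O(z^2)$ at the origin, and is bounded away from zero for $z\ge1$. The spectrum $C_\ell$ has the same form, with a continuous kernel $F_\ell$ obeying $0\le F_\ell\le4\pi F/(2\ell+1)$.

Choose $R_0$ so that $\langle\delta\tau^2\rangle/R$ is bounded for $R\ge R_0$. Modes with $k>1/R_0$ contribute a bounded amount to the variance and to $C_\ell$, so they can be discarded. The remaining measure $d\sigma=dS/k$ has uniformly bounded mass on unit intervals of $\ln k$, by the lower bound on $F$. In logarithmic variables, $\langle\delta\tau^2\rangle/R$ and $C_\ell/R$ are proportional to the convolutions of $\sigma$ with $F/z$ and $F_\ell/z$.

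We now use Wiener's second Tauberian theorem~\cite{Wiener}. Let $\sigma$ have uniformly bounded mass on unit intervals. Let $H_1,H_2$ be continuous with $\sum_n\sup_{[n,n+1]}|H_i|<\infty$, and let the Fourier transform of $H_1$ have no real zero. If $H_1*\sigma\to\lambda\int H_1$ at $+\infty$, then $H_2*\sigma\to\lambda\int H_2$.

Our kernels decay exponentially in $\ln z$. The Fourier transform of the first is, with $\zeta=1+i\xi$,
\begin{equation}
\int_0^\infty\frac{F(z)\,dz}{z^{1+\zeta}}=\frac{2^{\zeta+1}\pi\,(\zeta^3+6\zeta^2-\zeta+18)}{3\,\Gamma(\zeta+4)\sin(\pi\zeta/2)} .
\end{equation}
This follows from $\int_0^\infty(1-\cos wz)z^{-1-\zeta}dz=\pi w^\zeta/[2\Gamma(1+\zeta)\sin(\pi\zeta/2)]$. The cubic equals $24-9\xi^2+i\xi(14-\xi^2)$, which has no real zero. Hence $C_\ell/R$ has the same limit as for the white spectrum with the same $V$. Equations~(\ref{three}) and (\ref{variance}) give that limit.

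\section{Amplitude in interferometers}

The same three weights fix the low-frequency signal of scale-invariant null shocks. A right-angle interferometer measures $(h_{11}-h_{22})/2$ when $\omega R\ll1$. Its mean square response to one polarization is one tenth of the squared norm of the traceless part of $e_{ij}$. These squared norms are $2/3$, $1$ and $4$ for $m=0,1,2$. The one-sided strain spectrum is therefore white:
\begin{equation}
S_h=\tfrac15\,l_P\,\big(\tfrac23\kappa_0+\kappa_1+4\kappa_2\big).
\end{equation}
Comparison with Eq.~(\ref{variance}) gives $\langle\delta\tau^2\rangle\le\frac58RS_h$ for any mixture.

The total noise of Advanced LIGO is below $10^{-23}\,{\rm Hz}^{-1/2}$ near 100~Hz~\cite{LIGO}. If Eq.~(\ref{scaling}) holds down to that frequency, then
\begin{equation}
\langle\delta\tau^2\rangle<1.2\times10^{-3}\,R\,l_P .
\end{equation}
Limits of this kind on white metric noise are well known~\cite{AC,KH}. The classification shows that no choice of polarization lets scale-invariant null shocks escape them.

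\section{Conclusion}

For Planckian metric noise, the $\ell^{-2}$ and $\ell^{-3}$ laws are the sharp upper and lower limits of the angular spectrum, and resonance with light decides when the first one holds. Scale-invariant null shocks have the explicit spectrum of Eq.~(\ref{three}), which is unique in vacuum. These results assume a linearized metric that is stationary in a freely falling frame. The relational noise envisaged in refs.~\cite{HKS,Kwon} need not be of this kind, and is not excluded. If its null shocks have either an odd-multipole excess or a variance near $R\,l_P$ while remaining scale invariant, no such metric can describe them.

\section*{Appendix: High multipoles of a single mode}

Here we prove Eqs.~(\ref{one}) and (\ref{two}). Extend $u$ and $y$ by zero outside $[-1,1]$, and put $U(\mu)=\int_{-1}^\mu u$.

\emph{An identity.} We have
\begin{equation}\label{hardy}
\|G_v\|^2=\int_{-\infty}^\infty\Big|\frac{U(\mu)-U(v)}{\mu-v}\Big|^2d\mu .
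\end{equation}
Both sides equal the integral of $u(\mu)u^*(\mu')/\max(|\mu-v|,|\mu'-v|)$ over pairs on the same side of $v$. This is the normality of the Ces\`aro operator~\cite{BHS}. Since $U$ is Lipschitz and constant on each side of $[-1,1]$, the right side is $O(1/(1+v))$ at fixed $\ell$. Every $C_\ell$ is therefore finite. From now on $\ell\ge4$.

\emph{Legendre estimates.} For $j\le4$ we use the classical results~\cite{Szego}
\begin{gather}
|\bar P_\ell^j|\le K\max(y,1/\ell)^{-1/2},\label{bern}\\
\bar P_\ell^j(\cos\vartheta)=\frac{\cos[(\ell+\frac12)\vartheta-\frac{2j+1}4\pi]}{\sqrt{(\pi/2)\sin\vartheta}}+O(\ell^{-1}),\label{darboux}\\
\ell^{-1/2}\bar P_\ell^j(\cos(z/\ell))\to J_j(z).\label{mehler}
\end{gather}
The last two are uniform on compact sets of $0<\vartheta<\pi$ and of $z$.

The functions $T_j=y^j\bar P_\ell^j$ obey $T_{j+1}'=-\rho_jT_j$, with $\rho_j^2=(\ell-j)(\ell+j+1)$. Also $u=qT_m$, where $q$ is a polynomial of degree at most $2-m$. Repeated integration by parts terminates and gives
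\begin{equation}\label{U}
U=-\frac{f\,y\,\bar P_\ell^{m+1}}{\rho_m}+E,\qquad |E|\le K\frac{y^{3/2}}{\ell^2}.
\end{equation}
In particular $U$ vanishes outside $[-1,1]$, and $|U|\le K\sqrt y/\ell$. One more integration shows that $\int_{-1}^\mu U=O(\ell^{-2})$ uniformly.

Integration by parts in Eq.~(\ref{G}) gives
\begin{equation}\label{parts}
G_w(s)=\frac{U(s)}{w-s}+{\rm sgn}(s-w)\int_I\frac{U\,d\mu}{(\mu-w)^2},
\end{equation}
where $I$ is the half-line from $s$ pointing away from $w$. Hence $|G_w(s)|\le K/(\ell|s-w|)$.

\emph{The bound in Eq.~(\ref{one}).} Let $v\le1$, $\eta=\max(y(v),1/\ell)$ and $\delta=\eta/\ell$. For $|\mu-v|\le\delta$ we have $\max(y(\mu),1/\ell)\ge\eta/4$, so $|u|^2\le K/\eta$. This interval contributes at most $K\delta/\eta=K/\ell$ to Eq.~(\ref{hardy}).

Outside it, $|U(\mu)-U(v)|^2\le K\ell^{-2}(\eta+|\mu-v|^{1/2})$. That region contributes at most $K\ell^{-2}(\eta/\delta+\delta^{-1/2})\le K/\ell$.

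For $v>1$, Eq.~(\ref{hardy}) is no larger than at $v=1$, and for $v\ge2$ it is at most $K/(\ell v)^2$. Since $\|G_{-v}\|=\|G_v\|$, the bound follows.

\emph{The limit in Eq.~(\ref{one}).} For $v<1$, set $\mu=v+y(v)z/\ell$. The integrand of $\ell\|G_v\|^2$ is bounded by a multiple of $\min(1,z^{-2})$. Equations~(\ref{darboux}) and (\ref{U}) give, for some phases $\varphi_\ell$,
\begin{align}
\ell\|G_v\|^2&=\frac{2|f(v)|^2}{\pi}\!\int\frac{[\cos(\varphi_\ell+z)-\cos\varphi_\ell]^2}{z^2}\,dz+o(1)\nonumber\\
&=2|f(v)|^2+o(1).
\end{align}
The integral equals $\pi$ for every phase, because $(1-\cos z)^2/z^2$ and $\sin^2z/z^2$ each integrate to $\pi$ and the cross term is odd.

For $v=1$, set $\mu=\cos(z/\ell)$. The integrand is bounded by $K\min(z,z^{-2})$, and Eqs.~(\ref{mehler}) and (\ref{U}) give $\ell^{3/2}U\to-f(1)zJ_1(z)$. (Only $m=0$ can have $f(1)\neq0$.) Then
\begin{equation}
\ell\|G_1\|^2\to4|f(1)|^2\int_0^\infty J_1^2\,\frac{dz}z=2|f(1)|^2 .
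\end{equation}

At $v=0$ the two legs coincide, so $\|G_v+G_{-v}\|^2=4\|G_0\|^2$. For $v>0$, every $s$ is at distance at least $v$ from one of $\pm v$. The bound after Eq.~(\ref{parts}) and the Cauchy--Schwarz inequality then give
\begin{equation}\label{cross}
\Big|\int G_vG_{-v}^*\,ds\Big|\le K\,\ell^{-3/2}v^{-1/2},
\end{equation}
so the legs add in quadrature. This proves $\ell^2W_\ell\to a$ for $v\le1$. For $v>1$, Eq.~(\ref{hardy}) is $O(\ell^{-2})$ and the limit is zero.

We also used a lower bound for $f=1$ and $1<v\le1+\ell^{-2}$. On the range $1\le z\le2$, the quantity $\ell^{3/2}|U|$ is bounded below and $v-\mu\le3/\ell^2$. Equation~(\ref{hardy}) then bounds $\ell\|G_v\|^2$ below, and Eq.~(\ref{cross}) does the same for $\ell^2W_\ell$ at large $\ell$.

\emph{Equation~(\ref{two}).} A resonant mode has $a>0$ and $b=\infty$, so the claim follows from Eq.~(\ref{one}). For types (ii) and (iii) it follows from the closed forms (\ref{W0})--(\ref{W2}), whose derivation did not use Eq.~(\ref{two}). Type (iv) has $2G_0=2T_2/\rho_1$. Equations~(\ref{bern}) and (\ref{darboux}) then give $\ell^3W_\ell\to\frac14\int y^3d\mu=b$.

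It remains to treat $v>1$. Integrating by parts once more shows that the last term of Eq.~(\ref{parts}) is $O(\ell^{-2})$ at fixed $v$. The functions $G_{\pm v}$ are supported in $[-v,v]$, so in $L^2$
\begin{equation}
G_v+G_{-v}=\frac{2s\,U(s)}{v^2-s^2}+O(\ell^{-2}).
\end{equation}
By Eqs.~(\ref{darboux}) and (\ref{U}), $\ell^2|U|^2$ is bounded and converges weakly to $y|f|^2/\pi$. Substitution in Eq.~(\ref{exact}) gives $\ell^3W_\ell\to b$.

For the bound, Eqs.~(\ref{hardy}), (\ref{bern}) and (\ref{U}) give
\begin{equation}
\ell^2\|G_v\|^2\le K\int_{-1}^1\frac{y|f|^2+y^3}{(v-\mu)^2}\,d\mu .
\end{equation}
The $y^3$ term is at most $K/v^2$ for all $v\ge1$. In the other term, $1/(v-\mu)\le6\mu/(v^2-\mu^2)$ when $\mu\ge1/2$ and $v\le2$, while $1/(v-\mu)\le2/v$ otherwise. The right side is therefore at most $K(b+v^{-2})$, which completes the proof.

\end{document}
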